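\documentclass[11pt]{article}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\restr}{\upharpoonright}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ml}{Martin-L\"{o}f }
\newcommand{\pz}{$\Pi^0_1$\ }

\title{Optimal coding into random oracles by a single greedy rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the theorem of Ku\v{c}era and G\'acs, any infinite binary sequence can be
recovered from a suitable \ml random oracle. Barmpalias and Lewis-Pye found the
optimal oracle-use for this: if $(\ell_i)$ is computable and increasing and
$\sum_i 2^{i-\ell_i}<1$, then one fixed machine recovers every sequence from
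some random oracle, reading $\ell_n$ oracle bits to produce $n$ bits. Other
proofs have since been given, through rounded universal semimeasures (Levin)
and through a hierarchy of Kraft--Chaitin allocators (Shen). We give a simpler
one. The construction repeats one move: it finds the least string that is not
the exact current output of any surviving oracle, and gives it one block of
oracles from its parent. The verification consists of one sum, the pigeonhole
principle and compactness. The proof keeps the exact oracle-use and the
uniformity, and works in every \pz class of measure greater than
$\sum_i 2^{i-\ell_i}$.
\end{abstract}

\section{Introduction}

A sequence that is random in the sense of \ml \cite{ML} has no effectively
detectable pattern, and yet it can carry any information we like.
Ku\v{c}era \cite{Kucera} and G\'acs \cite{Gacs} proved that for each infinite
binary sequence $X$ there is a \ml random $Y$ that computes it. The price of
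hiding $X$ in this way is measured by the \emph{oracle-use}, the number $\ell_n$
of bits of $Y$ that are read in computing the first $n$ bits of $X$. The excess
$\ell_n-n$ is called the \emph{redundancy}.

Barmpalias and Lewis-Pye \cite{BL18} determined how small the redundancy can be.
Their answer is a condition on the series $\sum_n 2^n\cdot 2^{-\ell_n}$, which
has an evident meaning: it is the cost, in measure, of setting aside one
cylinder of length $\ell_n$ for each string of length $n$. The purpose of this
paper is to give a proof in which this observation is the only calculation.

\subsection{Earlier proofs}

The codings of Ku\v{c}era and G\'acs have redundancy of order $n\log n$ and
$\sqrt{n}\log n$ respectively; see \cite{BL20} for an analysis of both, and
\cite{MM} for a martingale version of the second. We know of three routes to
logarithmic redundancy.

The original proof \cite{BL18} places labels on the binary tree. It keeps track
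of active, inactive and saturated strings, filters the enumeration of the
forbidden set, and has two kinds of stage, one of which copies a whole branch of
labels to a new location. Several inductions show that there is always room
for the copy. In \cite{BL19} the same authors extended the method to a layered
Kraft--Chaitin theorem.

Shen \cite{Shen} simplified the proof of the layered theorem, and his argument
gives Theorem~\ref{main} below in full. Each node of a tree runs a Kraft--Chaitin
allocator on a list of free intervals, and buys space from its father in order
to resell it to its sons. An amortized analysis in terms of money shows that the
root never runs out of space. An insurance scheme refunds the intervals that
contain no admissible oracle.

Levin \cite{Levin} gave a proof of a different kind, which is set out in detail
by Barmpalias and Shen \cite{BS}. One rounds the universal semimeasure after
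adding a safety margin, realizes the result as the output distribution of a
machine with bounded use, and compares it with the image of a universal
expectation-bounded test. The deduction is brief once these tools are in place.
As presented there, it gives the oracle-use up to an additive constant.

The results of \cite{BL19,Shen,Levin} also allow the use to depend on the
sequence being coded. We do not treat that extension.

\subsection{Our results}

Our contribution is a new proof of the main theorem of \cite{BL18}.

\begin{thm}[Barmpalias and Lewis-Pye]\label{main}
Let $(\ell_i)$ be computable and increasing, with $\sum_i 2^{i-\ell_i}<1$.
There is a Turing functional $\Phi$ with oracle-use $(\ell_i)$ such that every
$X\in 2^\omega$ equals $\Phi^Y$ for some \ml random $Y$.
\end{thm}

We prove it in the more general form that was also established in \cite{BL18}.

\begin{lem}\label{closed}
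Let $(\ell_i)$ be computable and increasing, and let $\PP$ be a \pz class with
$\sum_i 2^{i-\ell_i}<\mu(\PP)$. There is a Turing functional $\Phi$ with
oracle-use $(\ell_i)$ such that every $X\in 2^\omega$ equals $\Phi^Y$ for some
$Y\in\PP$.
\end{lem}

To obtain Theorem~\ref{main}, take $k$ with $2^{-k}<1-\sum_i 2^{i-\ell_i}$ and
let $\PP$ be the complement of the $k$th level of a universal \ml test. This is
a \pz class of measure at least $1-2^{-k}$, and all its members are random.

The bound cannot be improved. Barmpalias, Lewis-Pye and Teutsch \cite{BLT}
proved that if $g$ is computable and nondecreasing and $\sum_i 2^{-g(i)}=\infty$,
then some sequence is computed by no \ml random oracle with redundancy $g$.
As in \cite{BL18}, the two results combine into a characterization.

\begin{coro}
For computable nondecreasing $g$, the series $\sum_i 2^{-g(i)}$ converges if and
only if each $X\in2^\omega$ has a \ml random oracle that computes it with
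redundancy $g$.
\end{coro}

Indeed, if the series converges, Theorem~\ref{main} applies to
$\ell_i=i+g(i)+c$ for a large constant $c$. We then delete the first $c$ bits of
the oracle, which leaves it random, and store them in the program. The converse
is the result quoted from \cite{BLT}, which is used nowhere else in this paper.

\subsection{Terminology, method and what is new}

\subsubsection{Terminology}

Strings are finite and binary, and are ordered first by length and then
lexicographically. The empty string is $\lambda$. The \emph{parent} $\sigma^-$ of
a string $\sigma\neq\lambda$ is obtained by deleting its last bit. We write
$X\restr_n$ for the first $n$ bits of $X$, $[\tau]$ for the set of infinite
sequences extending $\tau$, and $\mu$ for the uniform measure on $2^\omega$.
A functional $\Phi$ has \emph{oracle-use} $(\ell_i)$ if, for all $Y$ and $n$, the
computation of $\Phi^Y\restr_n$ reads only $Y\restr_{\ell_n}$. A \pz class is a
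set $\PP=\bigcap_s\PP_s$, where $\PP_0\supseteq\PP_1\supseteq\cdots$ is a
computable sequence of clopen sets, each given as a finite union of cylinders.

\subsubsection{The difference from earlier methods}

Several ingredients are borrowed. Giving a string many codes, budgeting
one cylinder per string, and selecting the oracle by compactness all come from
\cite{BL18}. Passing space only from a parent to a child, with each node keeping
a small reserve, is a feature of \cite{Shen}, where the picture of reselling is
credited to Bauwens. Our last step, which intersects closed preimages, has the
same form as in \cite{Levin}.

What is new is the requirement that drives the construction. For the coding, it
would be enough to keep for each $\sigma$ an oracle in $\PP_s$ whose output so
far \emph{extends} $\sigma$. We ask for one whose output so far is
\emph{exactly} $\sigma$. This stronger requirement is easier to handle, for three
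reasons.
\begin{enumerate}[(a)]
\item The least string for which it fails can be supplied directly by its
parent, for which it holds. So there is no search among ancestors, no copying of
branches and no chain of purchases.
\item A string is supplied only when it has nothing left in $\PP_s$, so it never
holds more than one cylinder's worth of $\PP_s$. This is the entire measure
estimate.
\item It does not matter whether the requirement failed because oracles left
$\PP_s$ or because they were passed to the children. So the shrinking of the
class needs no mechanism of its own.
\end{enumerate}

\subsection{Prerequisites and organization}

The proof of Lemma~\ref{closed} uses no earlier result other than the compactness
of $2^\omega$. General background can be found in \cite{DH}.
Section~\ref{construction} gives the construction, Section~\ref{properties}
proves two facts about it, and Section~\ref{coding} extracts the coding.

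\section{Partitioning the Cantor space}\label{construction}

Fix $(\ell_i)$ and $\PP=\bigcap_s\PP_s$ as in Lemma~\ref{closed}.

\subsection{Definitions for the construction}

An \emph{$n$-block} is a cylinder $[\tau]$ with $|\tau|=\ell_n$. There are
finitely many $n$-blocks, each has measure $2^{-\ell_n}$, and each is a union of
$(n+1)$-blocks.

At the start of stage $s$ the space $2^\omega$ will be partitioned into
\emph{boxes} $B_s(\sigma)$, one for each string $\sigma$, all but finitely many
of them empty. We think of $B_s(\sigma)$ as the set of oracles whose output so
far is exactly $\sigma$. The boxes will satisfy:
\begin{equation}\label{shape}
B_s(\sigma)\text{ is a union of }(|\sigma|+1)\text{-blocks.}
\end{equation}

\begin{defi}[Vacant strings]
A string $\sigma$ is \emph{vacant} at stage $s$ if
$B_s(\sigma)\cap\PP_s=\emptyset$.
\end{defi}

\subsection{The construction}

Let $B_0(\lambda)=2^\omega$ and let all other boxes be empty. At stage
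$s=0,1,2,\dots$ apply the following rule.
\begin{quote}
\emph{Let $\sigma$ be the least vacant string. If $\sigma=\lambda$, terminate.
Otherwise \textbf{serve} $\sigma$: move the leftmost $|\sigma|$-block in the box
of $\sigma^-$ to the box of $\sigma$.}
\end{quote}
A vacant string exists because almost all boxes are empty. By the minimality of
$\sigma$, its parent is not vacant. So $B_s(\sigma^-)$ is nonempty, and by
\eqref{shape} it contains a $|\sigma|$-block. The move preserves \eqref{shape},
because the parent loses a $|\sigma|$-block and $\sigma$ gains a union of
$(|\sigma|+1)$-blocks. All the sets involved are explicitly given clopen sets, so
the construction is computable.

\section{Properties of the construction}\label{properties}

\subsection{The construction does not terminate}

\begin{lem}\label{root}
The empty string is never vacant.
\end{lem}

\begin{proof}
Suppose that stage $s$ is reached, and let $\sigma\neq\lambda$. If $\sigma$ has
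not yet been served, its box is empty. Otherwise let $t<s$ be the last stage so
far at which it was served, and let $I$ be the block that it received. Then
$B_s(\sigma)\subseteq B_t(\sigma)\cup I$. Since $\sigma$ was vacant at stage $t$,
the set $B_t(\sigma)$ is disjoint from $\PP_t\supseteq\PP_s$. Hence
$B_s(\sigma)\cap\PP_s\subseteq I$. Summing over all $\sigma\neq\lambda$ gives
\[
\mu\big(\PP_s\setminus B_s(\lambda)\big)\ \leq\ \sum_{n\geq1}2^n\cdot2^{-\ell_n}
\ <\ \mu(\PP)\ \leq\ \mu(\PP_s).
\]
So $B_s(\lambda)$ meets $\PP_s$.
\end{proof}

\subsection{Vacancies come to an end}

\begin{lem}\label{finite}
Each string is vacant at only finitely many stages.
\end{lem}

\begin{proof}
Oracles move only to boxes of longer strings, so no oracle enters the same box
twice. A string $\rho$ therefore receives each of the finitely many
$|\rho|$-blocks at most once, and is served only finitely often. Whenever
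$\sigma$ is vacant, one of the finitely many strings $\rho\leq\sigma$ is served.
\end{proof}

\section{The coding and its verification}\label{coding}

\subsection{The functional}

Given an oracle $Y$ and $n\geq1$, the functional $\Phi$ reads $Y\restr_{\ell_n}$
and runs the construction until the block $[Y\restr_{\ell_n}]$ is moved to the box
of a string $\sigma$ of length $n$. It then outputs $\Phi^Y\restr_n=\sigma$.
The outputs for different $n$ are consistent, because $Y$ moves only from a
parent to a child. So $\Phi$ is a Turing functional with oracle-use $(\ell_i)$.

\subsection{The verification}

For $\sigma\neq\lambda$ let $A(\sigma)=\bigcup_s B_s(\sigma)$. This is the union
of the finitely many blocks that $\sigma$ ever receives. Thus it is closed, and
it is the set of all $Y$ with $\Phi^Y\restr_{|\sigma|}=\sigma$.

Given $X\in2^\omega$, consider the decreasing sequence of closed sets
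\[
C_n=A(X\restr_n)\cap\PP_n,\qquad n\geq1.
\]
By Lemma~\ref{finite}, the string $X\restr_n$ is not vacant at some stage
$s\geq n$, and so
\[
\emptyset\neq B_s(X\restr_n)\cap\PP_s\subseteq C_n.
\]
By compactness there is a sequence $Y\in\bigcap_n C_n$. Then $Y\in\PP$ and
$\Phi^Y=X$. This proves Lemma~\ref{closed}, and with it Theorem~\ref{main}.\qed

\begin{thebibliography}{99}

\bibitem{BL18}
G.~Barmpalias and A.~Lewis-Pye.
Optimal redundancy in computations from random oracles.
\emph{J. Comput. System Sci.} 92 (2018), 1--8. arXiv:1606.07910.

\bibitem{BL19}
G.~Barmpalias and A.~Lewis-Pye.
Compression of data streams down to their information content.
\emph{IEEE Trans. Inform. Theory} 65 (2019). arXiv:1710.02092.

\bibitem{BL20}
G.~Barmpalias and A.~Lewis-Pye.
Limits of the Ku\v{c}era--G\'acs coding method.
arXiv:1703.02643.

\bibitem{BLT}
G.~Barmpalias, A.~Lewis-Pye and J.~Teutsch.
Lower bounds on the redundancy in computations from random oracles via betting
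strategies with restricted wagers.
\emph{Inform. and Comput.} 251 (2016), 287--300. arXiv:1602.07113.

\bibitem{BS}
G.~Barmpalias and A.~Shen.
The Ku\v{c}era--G\'acs theorem revisited by Levin.
arXiv:2111.00516.

\bibitem{DH}
R.~Downey and D.~Hirschfeldt.
\emph{Algorithmic Randomness and Complexity}. Springer, 2010.

\bibitem{Gacs}
P.~G\'acs.
Every sequence is reducible to a random one.
\emph{Inform. and Control} 70 (1986), 186--192.

\bibitem{Kucera}
A.~Ku\v{c}era.
Measure, $\Pi^0_1$-classes and complete extensions of PA.
In \emph{Recursion Theory Week}, Lecture Notes in Math. 1141, Springer, 1985,
245--259.

\bibitem{Levin}
L.~A.~Levin.
Gacs--Kucera theorem.
arXiv:2207.12489.

\bibitem{ML}
P.~Martin-L\"of.
The definition of random sequences.
\emph{Inform. and Control} 9 (1966), 602--619.

\bibitem{MM}
W.~Merkle and N.~Mihailovi\'c.
On the construction of effectively random sets.
\emph{J. Symbolic Logic} 69 (2004), 862--878.

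\bibitem{Shen}
A.~Shen.
The Kraft--Barmpalias--Lewis-Pye lemma revisited.
arXiv:2304.04852.

\end{thebibliography}
\end{document}
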